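\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\db}{\delta_{\mathrm{base}}}
\newcommand{\df}{\delta_{\mathrm{fib}}}
\newcommand{\dm}{\delta_{\mathrm{min}}}

\title{On small angles and normal crossings}
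\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study K\"ahler--Einstein edge metrics with small angles along a simple normal crossing divisor on an asymptotically log Fano manifold of any dimension. As the angles tend to zero, K-stability splits into two conditions: one on the base of the log anticanonical fibration, and one on the dual complex of the divisor. This decides the existence problem of Cheltsov--Rubinstein outside a critical case. When the deepest strata are stable, the criterion is exact and only involves weighted deformations to the normal cones of strata. We deduce Troyanov-type inequalities in higher dimensions, and a necessary and sufficient condition for small rational angles on every asymptotically log del Pezzo surface.
\end{abstract}

\maketitle

\section{Motivation and results}

Cheltsov--Rubinstein \cite{CR18} used flops of the deformation to the normal cone to rule out K\"ahler--Einstein edge (KEE) metrics with a small angle on a class of surfaces. One degeneration suffices for non-existence, but existence requires control of all of them. The purpose of this article is to obtain such control in the small angle regime, in every dimension and for every simple normal crossing (snc) edge.

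\subsection{The small angle problem}

Let $X$ be a complex projective manifold of dimension $n$, and let $D=\sum_{i=1}^\ell D_i\ne0$ be an snc divisor. For $\be\in\RR^\ell$ put $\be\cdot D=\sum\be_iD_i$ and
$$
L_\be:=-K_X-D+\be\cdot D,\qquad
\Amp(X,D):=\{\be\in\RR_{>0}^\ell\,:\,L_\be\ \text{is ample}\}.
$$
Throughout, $(X,D)$ is \emph{asymptotically log Fano}, that is, $0$ lies in the closure of $\Amp(X,D)$ \cite{CR15}. A KEE metric on $(X,D,\be)$ is a K\"ahler--Einstein metric in $c_1(L_\be)$ with cone angle $2\pi\be_i$ along $D_i$. By the basepoint-free theorem there are a morphism with connected fibers onto a normal variety $Z$, and an ample $\QQ$-divisor $H$ on $Z$, such that
$$
\eta\colon X\to Z,\qquad L_0\sim_\QQ\eta^\star H.
$$

\begin{problem}[\cite{CR15,CR18}]
For which small $\be\in\Amp(X,D)$ does $(X,D,\be)$ admit a KEE metric?
\end{problem}

For irreducible $D$, Cheltsov--Rubinstein conjectured that the metrics exist precisely when $\eta$ is not birational. Non-existence for birational $\eta$ was proved by them for surfaces \cite{CR18}, and by Fujita in general \cite{Fu16}. Existence when $Z$ is a point is due to Berman and Jeffres--Mazzeo--Rubinstein \cite{Be13,JMR}. In between, the conjecture holds for most surfaces \cite{CR15,CRZ}, but Fujita--Liu--S\"u\ss--Zhang--Zhuang found counterexamples \cite{FLSZZ}. Fujita then finished the case of surfaces with irreducible boundary, and pointed out that no replacement for the conjecture was available \cite{Fu20}. We give one, which also covers reducible $D$.

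\subsection{Two thresholds}

The \emph{strata} of $(X,D)$ are $X$ and the irreducible components of the intersections of the $D_i$. A stratum is \emph{horizontal} if it dominates $Z$, and \emph{vertical} otherwise. Let $V\neq X$ be a stratum, locally given by the equations $z_i=0$ of the $D_i$, $i\in I$. Giving the $z_i$ positive integer weights $a_i$ defines a valuation $r$ centered on $V$, which we call \emph{monomial}.

We write $A$ for log discrepancies, and $S_L(v)$ for the expected vanishing order of the sections of $L$ along a divisorial valuation $v$ (see \S\ref{sec:prelim}). Put $S_\be=S_{L_\be}$. The stability threshold of $(X,D,\be)$ is
$$
\delta(\be):=\inf_v\frac{A_\be(v)}{S_\be(v)},\qquad A_\be(v):=A_{X,D}(v)+v(\be\cdot D).
$$
Let $F$ be the generic fiber of $\eta$, a variety of dimension $f$ over $K:=\CC(Z)$. For $b\in\Amp(X,D)$, let $S_{F,b}$ be the expected vanishing order for $L_b|_F\sim_\RR b\cdot D|_F$. Define
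$$
\db:=\inf_{v\,:\,S_0(v)>0}\frac{A_{X,D}(v)}{S_0(v)},\qquad
\df(b):=\inf_r\frac{r(b\cdot D)}{S_{F,b}(r)},
$$
where $r$ runs over the monomial valuations of horizontal strata, and $\inf\emptyset=\infty$.

The first number is the stability threshold of $(Z,H)$, with log discrepancies measured by the discriminant of $(X,D)\to Z$. It does not involve the angles. The second is an infimum over the dual complex of $D|_F$, and depends only on the ratios of the angles. Our main result says that there is no third obstruction.

\begin{theorem}\label{thm:main}
For every $b\in\Amp(X,D)$,
$$
\lim_{\ep\to0^+}\min\{1,\delta(\ep b)\}=\min\{1,\db,\df(b)\}.
$$
Moreover, $\liminf_{\ep\to0^+}\delta(\ep b)>1$ if and only if $\db>1$ and $\df(b)>1$. In particular, for all sufficiently small $\ep>0$:
\begin{itemize}
\item[(i)] if $\min\{\db,\df(b)\}>1$, then $(X,D,\ep b)$ admits a KEE metric;
\item[(ii)] if $\min\{\db,\df(b)\}<1$, then it admits none.
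\end{itemize}
\end{theorem}

When $D$ is irreducible and horizontal, $\df=f+1$ and only the base matters. When $D$ is reducible, the second condition cuts out a cone of angles. For instance, on $\PP^2\times\PP^2$ with edges of bidegrees $(2,2)$ and $(0,1)$ it reads $\be_1<\be_2<4\be_1$ (Example \ref{ex:P2P2}).

\subsection{Stability along the strata}

The test configuration of a monomial valuation is a birational modification of the weighted deformation to the normal cone of a stratum, as in the flop-slope construction of \cite{CR18}. Its Futaki invariant is a positive multiple of $A_\be(r)-S_\be(r)$ \cite{Fu19,Li17}.

\begin{definition}
The triple $(X,D,\be)$ is \emph{stable along the strata} if $r(\be\cdot D)\ge S_\be(r)$ for every monomial valuation $r$, with equality only when $r$ is induced by a one-parameter subgroup of $\mathrm{Aut}(X,D)$.
\end{definition}

For a stratum $V$, let $D_V$ be the restriction to $V$ of the components of $D$ not containing $V$, so that $-K_V-D_V=L_0|_V$. Put $S_V:=S_{L_0|_V}$ and
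$$
\delta_V:=\inf_{u\,:\,S_V(u)>0}\frac{A_{V,D_V}(u)}{S_V(u)}.
$$
Thus $\delta_X=\db$. Let $\dm$ be the least value of $\delta_W$ over the strata $W$ that are minimal under inclusion. If such a $W$ is finite over $Z$, then it is a Fano manifold and $\delta_W$ is its usual stability threshold.

\begin{theorem}\label{thm:strata}
If some stratum is vertical, there is no KEE metric for any $\be\in\Amp(X,D)$ near $0$. Otherwise, the following hold.
\begin{itemize}
\item[(i)] $\min\{1,\db\}=\min\{1,\dm\}$.
\item[(ii)] Suppose that $\dm>1$. Let $\be=\ep b$ be rational, with $b$ in a fixed compact subset of $\Amp(X,D)$ and $\ep$ sufficiently small. Then $(X,D,\be)$ admits a KEE metric if and only if it is stable along the strata. If $D\sim-K_X$, this holds for all rational $\be\in\Amp(X,D)$ near $0$.
\end{itemize}
\end{theorem}

\subsection{Surfaces}

In dimension two the critical case can be settled as well.

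\begin{theorem}\label{thm:surfaces}
Let $n=2$, and let $\be\in\Amp(X,D)$ be rational and sufficiently small. Then $(X,D,\be)$ admits a KEE metric if and only if one of the following holds.
\begin{itemize}
\item[(a)] $D\sim-K_X$, and $(X,D,\be)$ is stable along the strata.
\item[(b)] $\eta$ is a conic bundle with $q$ singular fibers, $D$ is an irreducible bisection with $p$ of its ramification points on singular fibers, and $(q,p)\neq(1,1),(2,1)$.
\item[(c)] $\eta$ is a conic bundle with $q\neq1$ singular fibers, $D$ consists of two disjoint sections, and
$$
\be_1^2\,(3+\be_1D_1^2)=\be_2^2\,(3+\be_2D_2^2).
$$
\end{itemize}
\end{theorem}

Case (b) is the result of \cite{CR15,CRZ,FLSZZ,Fu20}, which we quote. The pair need not be strongly asymptotically log Fano.

Two questions are not answered here. For $n\ge3$ we do not decide existence when $\min\{\db,\df(b)\}=1$ and $\dm=1$. We also do not study the limit of the metrics, for which see Biquard--Guenancia \cite{BG} when $D$ is smooth and anticanonical.

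Theorem \ref{thm:main} should be compared with Zhuang's formula for products \cite{Zh20}, and with Hattori's theorem that adiabatic stability of a klt-trivial fibration over a curve is detected on the base \cite{Ha}. Here the base is arbitrary and the limiting pair is not klt, which is what produces $\df$. For anticanonical boundaries, the role of log canonical places at small angles appears in work of Odaka, Zhou, and Loginov--Zhou \cite{Od,Zhou,LZ}. Our proof of Theorem \ref{thm:strata} (ii) goes through the pointwise inequality \eqref{eq:II}, which compares an arbitrary valuation with a monomial one.

\subsection{Organization}

Section \ref{sec:prelim} collects the results that we quote. In \S\ref{sec:strata} we dispose of vertical strata and compare the numbers $\delta_V$. The main estimates, Proposition \ref{prop:main}, are obtained in \S\ref{sec:normal} by degenerating to the normal cone of a stratum. They rely on a lemma about sections of small degree along the fibers of a morphism, proved in Appendix \ref{app}. The three theorems are proved in \S\ref{sec:proofs}, and \S\ref{sec:examples} computes $\df$ in examples.

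\section{Preliminaries}\label{sec:prelim}

\subsection{Expected vanishing orders}

Valuations are divisorial unless stated otherwise. The restriction of such a valuation to a subfield is divisorial or trivial.

Let $L$ be a semiample $\QQ$-divisor. The integer $m$ is always taken sufficiently divisible. An \emph{$m$-basis divisor} is $\frac1{mN}\sum_j\dv(s_j)$, where $s_1,\dots,s_N$ is a basis of $H^0(mL)$. Let $S_{L,m}(v)$ be the largest value of $v$ on such a divisor. It is attained by every basis adapted to the filtration defined by $v$. Put $S_L(v)=\lim_mS_{L,m}(v)$. These numbers can be computed on the ample model of $L$. By Blum--Jonsson \cite[Corollary 3.6]{BJ},
\begin{equation}\label{eq:BJ}
S_{L,m}(v)\le(1+o(1))S_L(v)\quad\text{as $m\to\infty$, uniformly in $v$.}
\end{equation}

Let $L$ be ample. The distribution of the numbers $v(s_j)/m$, for an adapted basis, converges weakly to a compactly supported probability measure with mean $S_L(v)$ \cite{BC}. Also, $S_L(v)$ is an integral of volumes, so it extends continuously to ample $\RR$-divisors. It satisfies $S_L(v)\ge v(G)/(n+1)$ for every effective $G\sim_\RR L$ \cite[\S3]{BJ}.

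As in Abban--Zhuang \cite{AZ}, we use that two filtrations of a vector space have a common adapted basis.

\subsection{Existence theorems}

\begin{theorem}\label{thm:YTD}
Let $\be\in\Amp(X,D)\cap(0,1]^\ell$.
\begin{itemize}
\item[(i)] If $\delta(\be)>1$, a KEE metric exists. If one exists, then $\delta(\be)\ge1$.
\item[(ii)] For rational $\be$, a KEE metric exists if and only if $A_\be(v)\ge S_\be(v)$ for all $v$, with equality only when $v$ is induced by a one-parameter subgroup of automorphisms of the log pair. If a torus acts, it is enough to test invariant valuations.
\item[(iii)] The statements in (i) hold for weak K\"ahler--Einstein metrics on any klt log Fano pair with rational coefficients.
\end{itemize}
\end{theorem}

For (i) see \cite{DZ}, together with the convexity of the Ding functional. That weak solutions have edge singularities is proved in \cite{JMR,GP}. Parts (ii) and (iii) combine \cite{Be16,Li22,LXZ} with the valuative criterion \cite{Fu19,Li17,BX} and its equivariant form \cite{Zh21}.

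\subsection{The canonical bundle formula}

For a prime divisor $E$ over $Z$, put
$$
a(E):=\inf\{A_{X,D}(v)\,:\,v|_K=\ord_E\}.
$$
This is the log canonical threshold of the pull-back of $E$ over its generic point, computed on a crepant model of $(X,D)$. By the definition of $\db$,
\begin{equation}\label{eq:a}
a(E)\ge\db\,S_H(\ord_E).
\end{equation}

\begin{theorem}[Kawamata, Ambro; see {\cite[Theorem 3.6]{FG}}]\label{thm:cbf}
There are a resolution $\phi\colon Z'\to Z$, a $\QQ$-divisor $B'$ with snc support, and a nef $\QQ$-divisor $M'$, such that $K_{Z'}+B'+M'\sim_\QQ-\phi^\star H$ and $a(E)=A_{Z',B'}(E)$ for every $E$.
\end{theorem}

\section{Thresholds of strata}\label{sec:strata}

Vertical strata are handled by a single blow-up.

\begin{lemma}\label{lem:vertical}
If some stratum is vertical, then $\db=0$, and $\delta(\be)\to0$ as $\be\to0$ in $\Amp(X,D)$.
\end{lemma}

\begin{proof}
Let $r$ be the monomial valuation of a vertical stratum $V$ with all weights equal to $1$. Then $A_{X,D}(r)=0$. Since $\eta(V)\neq Z$, we have $S_0(r)>0$, so $\db=0$. Choose an effective $G\sim_\QQ L_0$ with $r(G)>0$. As $G+\be\cdot D\sim_\RR L_\be$, we get $S_\be(r)\ge r(G)/(n+1)$, whereas $A_\be(r)\le\sum\be_i$.
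\end{proof}

\emph{In the rest of this section and in \S\ref{sec:normal}, all strata are horizontal.} For a stratum $V$, let $V\to T_V\to Z$ be the Stein factorization of $\eta|_V$. We keep the letter $H$ for its pull-back to $T_V$, so that $S_V$ is computed on $(T_V,H)$.

\begin{lemma}\label{lem:up}
For every stratum $V$ one has $\delta_V\ge\dm>0$.
\end{lemma}

\begin{proof}
We may assume that $\dim Z>0$. Let $W\subset V$ be a minimal stratum. Then $W$ is smooth and $D_W=0$. Effective divisors $\QQ$-linearly equivalent to $L_0|_W$ have bounded multiplicities, so $\delta_W>0$.

Let $d$ be the degree of $T_W\to T_V$. For a fixed $c$, there are $d$ sections of $cH$ on $T_W$ that are independent over $\CC(T_V)$. Their products with a basis of $H^0(T_V,(m-c)H)$ make up a proportion $1-o(1)$ of a basis of $H^0(T_W,mH)$. Hence the expected vanishing order of a valuation $u$ on $W$, computed on $T_V$, is at most $S_W(u)$.

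Fix $\lambda<\delta_W$, and let $G$ be an $m$-basis divisor of $L_0|_V$. By \eqref{eq:BJ} and the previous paragraph, $(W,\lambda G|_W)$ is klt once $m$ is large, independently of $G$. It is enough to show that $(V,D_V+\lambda G)$ is log canonical, since letting $m\to\infty$ then gives $\delta_V\ge\lambda$.

Suppose it is not, and let $c'<\lambda$ be the log canonical threshold of $G$. Then $(V,D_V+c'G)$ has a log canonical center inside $G$. This center does not dominate $T_V$; pick a point $t$ in its image. Take a dlt modification $(V',\Delta')$ that is an isomorphism at the generic point of $W$. The map $V'\to T_V$ has connected fibers, and $K_{V'}+\Delta'$ is $\QQ$-linearly trivial over $T_V$. By Koll\'ar's theorem \cite[Theorem 4.40]{Ko}, the log canonical centers that are minimal among those meeting the fiber over $t$ are $\PP^1$-linked, and so have the same image in $T_V$.

One of these centers does not dominate $T_V$. The proper transform of $W$ is another: by adjunction it is crepant to the klt pair $(W,c'G|_W)$, so it contains no smaller center. Since $W$ dominates $T_V$, this is a contradiction.
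\end{proof}

The opposite comparison holds below $1$.

\begin{lemma}\label{lem:down}
For every stratum $V$ one has $\delta_V\ge\min\{1,\db\}$.
\end{lemma}

\begin{proof}
Again let $\dim Z>0$. Fix rational numbers $0<\lambda<\min\{1,\db\}$ and $\tau>0$ with $(1-\tau)\db>\lambda$. Use the notation of Theorem \ref{thm:cbf}. By \eqref{eq:a}, the coefficients of $B'$ are less than $1$. The divisor $M'+(1-\lambda)\phi^\star H$ is nef and big. By Kodaira's lemma and Bertini's theorem, it is $\QQ$-linearly equivalent to an effective $\Gamma$ such that $(Z',B'+\tau^{-1}\Gamma)$ has positive log discrepancies.

Put $\Delta=\phi_\star(B'+\Gamma)$. Then $-K_Z-\Delta\sim_\QQ\lambda H$, and
$$
(1-\tau)\,a(E)\le A_{Z,\Delta}(E)\le a(E)
$$
for every $E$. We claim that every valuation $u$ on $V$ satisfies
\begin{equation}\label{eq:adj}
A_{Z,\Delta}(u|_K)\le A_{V,D_V}(u).
\end{equation}
Indeed, we may assume that $u|_K=\ord_E$. Choose a smooth model of $Z$ containing $E$, and a log resolution of $X$ that maps to it and is an isomorphism at the generic point of $V$. The crepant pull-back of $(X,D)$, plus $a(E)$ times the pull-back of $E$, has nonnegative log discrepancies over the generic point of $E$. By adjunction, so does its restriction to the proper transform of $V$. This gives $a(E)\le A_{V,D_V}(u)$, and \eqref{eq:adj} follows.

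Let $T=T_V$, and let $K_T+\Delta_T$ be the pull-back of $K_Z+\Delta$. Log discrepancies of valuations are preserved by this finite map. Every prime divisor on $T$ is dominated by a prime divisor on $V$, so \eqref{eq:adj} shows that $\Delta_T\ge0$. The case $V=X$ shows that $\Delta\ge0$. Thus both pairs are klt log Fano.

By \eqref{eq:a}, the stability threshold of $(Z,\Delta)$ is at least $(1-\tau)\db/\lambda>1$. So $(Z,\Delta)$ carries a weak K\"ahler--Einstein metric by Theorem \ref{thm:YTD} (iii). Its pull-back is a weak K\"ahler--Einstein metric on $(T,\Delta_T)$. The same theorem now gives $A_{T,\Delta_T}\ge\lambda S_V$, and then $\delta_V\ge\lambda$ by \eqref{eq:adj}.
\end{proof}

\section{Degeneration to the normal cone of a stratum}\label{sec:normal}

Fix a compact set $\mathcal B\subset\Amp(X,D)$, and let $\be=\ep b$ with $b\in\mathcal B$ and $\ep>0$ small. The letter $C$ denotes constants depending only on $(X,D)$ and $\mathcal B$. Until the end of the proof of Proposition \ref{prop:main}, $\ep$ and $b$ are rational.

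Put $N_m=h^0(X,mL_\be)$ and $\rho_m=\dim_KH^0(F,mL_\be)$. Expanding $L_\be=L_0+\ep\,b\cdot D$ gives
$$
L_\be^n=\binom nf\ep^f\,H^{n-f}\,(L_b|_F)^f+O(\ep^{f+1}).
$$
By asymptotic Riemann--Roch, if $m'/m=1+O(\ep)$, then
\begin{equation}\label{eq:count}
\rho_m\,h^0(Z,m'H)=\big(1+O(\ep)+o(1)\big)N_m\qquad\text{as }m\to\infty.
\end{equation}

\subsection{Initial forms}

Let $r$ be the monomial valuation of a stratum $V$ with weights $(a_i)_{i\in I}$. Let $\mathcal N=\bigoplus_{i\in I}\mathcal O_V(D_i)$ be the normal bundle of $V$, with fiber coordinates $z_i$, and let $Y$ be its projective completion. Denote by $Y^\circ\subset\mathcal N$ the set of points over $V\setminus D_V$ where no $z_i$ vanishes. The projection
$$
\pi\colon Y\to T:=T_V
$$
has connected fibers. Note that $Y$ does not depend on the weights. We also allow $V=X$, in which case $r$ is trivial and $Y=\mathcal N=X$.

A nonzero section $s$ of $mL_\be$ has an initial form
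$$
\ini(s)=\sum_{\langle a,\alpha\rangle=r(s)}s_\alpha z^\alpha,
$$
which is a section of the pull-back of $mL_\be|_V$ to $\mathcal N$. The initial forms span a space $U_m$ of dimension $N_m$, graded by the weight. In the same way, the initial forms of sections over $F$ span a graded $K$-vector space $U_m^K\supset U_m$ of dimension $\rho_m$.

The next bound is a relative version of the uniform Izumi estimate of Boucksom--Favre--Jonsson \cite{BFJ}.

\begin{lemma}\label{lem:degree}
The degree of $\ini(s)$ in the variables $z_i$ is at most $C_0m\sum\be_j$, where $C_0$ depends only on $(X,D)$.
\end{lemma}

\begin{proof}
Choose a very ample $M_F$ on $F$ whose section ring is generated in degree one, and such that each $M_F-D_j|_F$ is effective. Multiplying $s$ by another section cannot lower the degree of its initial form. So we may assume that $s\in H^0(F,kM_F)$, with $k=m\sum\be_j$.

Let $\operatorname{Spec}R\subset F$ be a neighborhood of the generic point of $V$ on which $M_F$ is trivial and each $D_i$, $i\in I$, has an equation $z_i$. Complete these to $f$ elements $z_j\in R$ by lifting a transcendence basis of $\CC(V)$ over $K$. On the polynomial ring $K[z]$, the valuation $r$ is monomial, with weight $0$ on the added variables.

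Now $s$ is a form of degree $k$ in finitely many fixed elements $y_j\in R$. Choose $0\ne h\in K[z]$ such that all $hy_j$ are integral over $K[z]$. Then $h^ks$ is integral. Its norm $\nu$ therefore lies in $K[z]$, and $\nu=ss'$ with $s'\in R$. The degree function on $K(z)$ has finitely many extensions to $\CC(X)$, and each is bounded on the $hy_j$. Hence $\deg\nu\le C_0k$. Since $\ini(\nu)=\ini(s)\ini(s')$ in $\CC(V)[z_i:i\in I]$, the lemma follows.
\end{proof}

Fix a very ample $M$ on $Y$ that remains effective after subtracting either the divisor at infinity or the pull-back of any $\mathcal O_V(D_j)$. By Lemma \ref{lem:degree}, multiplication by a suitable section gives an embedding
\begin{equation}\label{eq:embed}
U_m\hookrightarrow H^0(Y,m\pi^\star H+kM),\qquad 1\le k\le C\ep m,
\end{equation}
which does not decrease orders of vanishing over $\mathcal N$.

Let $\mu_X$ and $\mu_F$ be the limit distributions of the weights, divided by $m$, on $U_m$ and on $U_m^K$. Their means are $S_\be(r)$ and $\ep S_{F,b}(r)$.

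\begin{lemma}\label{lem:gr}
{\rm(i)} One has $\mu_X\le(1+C\ep)\mu_F$.

\noindent{\rm(ii)} For every basis $\sigma_1,\dots,\sigma_{N_m}$ of $U_m$ and every valuation $u$ on $Y$ centered in $\mathcal N$,
$$
\frac1{mN_m}\sum_ju(\sigma_j)\le\big(1+C\ep+o(1)\big)S_V(u|_{\CC(V)})+C\ep A_Y(u).
$$
The term $o(1)$ is independent of $u$ and of the basis.
\end{lemma}

\begin{proof}
Let $K'=\CC(T)$ and $d=[K':K]$. We first bound ranks over $K'$. Write $V_K=V\cap F$. Choose $m_0$ such that $H^0(F,m_0L_\be)\to H^0(V_K,m_0L_\be)$ is surjective, with a nonzero element $g$ in its image. The target is a $K'$-vector space, so every nonzero element of $K'g$ is an initial form of weight $0$. Hence
$$
g\cdot K'U_m\subset U^K_{m+m_0},
$$
and this inclusion preserves weights.

Let $J$ be a closed interval, and let $U_m(J)$ be the part of $U_m$ with weights in $mJ$. By the inclusion above, its $K'$-span has dimension at most $(\mu_F(J)+o(1))\rho_m/d$ over $K'$. On the other hand, $h^0(T,m'H)=(d+o(1))h^0(Z,m'H)$.

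Apply Corollary \ref{cor:count} to the embedding \eqref{eq:embed}. Here $m\le m'\le(1+C\ep)m$. The two factors of $d$ cancel, and \eqref{eq:count} gives
$$
\dim U_m(J)\le\big((1+C\ep)\mu_F(J)+o(1)\big)N_m.
$$
This proves (i). For (ii), apply the second inequality of Corollary \ref{cor:count} to all of $U_m$, and use \eqref{eq:count} and \eqref{eq:BJ}.
\end{proof}

\subsection{Comparison with monomial valuations}

Let $v=\ord_E$ be a valuation on $X$. Let $V$ be the smallest stratum containing its center, and let $r$ be the monomial valuation of $V$ with weights $a_i=v(D_i)$. We call $r$ the \emph{retraction} of $v$. It is trivial when $v(D)=0$. One has
\begin{equation}\label{eq:Asplit}
A_\be(v)=A_{X,D}(v)+A_\be(r),\qquad A_\be(r)=\ep\,r(b\cdot D),
\end{equation}
and $A_{X,D}(v)=0$ if and only if $v=r$. Taking initial forms of local equations, an effective $\QQ$-divisor $G$ on $X$ defines an effective $\QQ$-divisor $\ini(G)$ on $Y^\circ$.

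\begin{lemma}\label{lem:inv}
If $c>0$ and $(Y^\circ,c^{-1}\ini(G))$ is log canonical, then
$$
v(G)\le r(G)+c\,A_{X,D}(v).
$$
\end{lemma}

\begin{proof}
We work near $V\setminus D_V$, which contains the generic point of the center of $v$. Let $t$ be the coordinate on $\mathbb A^1$. Define $\mathcal X\to X\times\mathbb A^1$ by adjoining the functions $z_i'=z_i/t^{a_i}$ and their inverses. This is an open part of the weighted deformation to the normal cone. It is smooth, and its fiber over $t=0$ is $Y^\circ$. Since
$$
\frac{dt}t\wedge\bigwedge_{i\in I}\frac{dz_i}{z_i}=\frac{dt}t\wedge\bigwedge_{i\in I}\frac{dz_i'}{z_i'},
$$
the pair $(\mathcal X,Y^\circ)$ is crepant over $(X\times\mathbb A^1,D\times\mathbb A^1+X\times\{0\})$.

Extend $v$ by $\tilde v(\sum g_jt^j)=\min_j(v(g_j)+j)$. Then $\tilde v(t)=1$ and $\tilde v(z_i')=0$, so $\tilde v$ is centered in $Y^\circ$. Moreover, $A_{\mathcal X,Y^\circ}(\tilde v)=A_{X,D}(v)$. The pull-back of $G$ to $\mathcal X$ is $r(G)Y^\circ+\mathcal G$, where $\mathcal G$ is effective and $\mathcal G|_{Y^\circ}=\ini(G)$. By inversion of adjunction, $(\mathcal X,Y^\circ+c^{-1}\mathcal G)$ is log canonical near $Y^\circ$. Therefore $v(G)-r(G)=\tilde v(\mathcal G)\le cA_{X,D}(v)$.
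\end{proof}

\begin{proposition}\label{prop:main}
Let $\be=\ep b$, with $b\in\mathcal B$ and $\ep$ small, not necessarily rational. For every valuation $v$, with retraction $r$ centered on $V$,
\begin{gather}
(1-C\ep)S_0(v)\le S_\be(v)\le(1+C\ep)S_0(v)+C\ep A_X(v),\label{eq:I}\\
S_\be(v)\le S_\be(r)+\big(\delta_V^{-1}+C\ep\big)A_{X,D}(v),\label{eq:II}\\
\ep S_{F,b}(r)-C_r\ep^2\le S_\be(r)\le(1+C\ep)\,\ep S_{F,b}(r).\label{eq:III}
\end{gather}
Only the constant $C_r$ depends on the valuation.
\end{proposition}

\begin{proof}
The upper bound in \eqref{eq:I} is Lemma \ref{lem:gr} (ii) for the stratum $X$.

For the lower bound, write $L_\be=(1-\ep)L_0+\ep L_b$. For large $m$, the space $H^0(X,\ep mL_b)$ surjects onto the sections over a general closed fiber of $\eta$. So it contains $\rho_m$ sections that are independent over $K$. Multiply them by a basis of $H^0(Z,(1-\ep)mH)$ adapted to $v$. The products are linearly independent, and by \eqref{eq:count} they make up a proportion at least $1-C\ep-o(1)$ of a basis of $H^0(X,mL_\be)$. This gives the lower bound.

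To prove \eqref{eq:II}, take a basis of $H^0(X,mL_\be)$ adapted to both $v$ and $r$, and let $G$ be its basis divisor. The initial forms of its elements are a basis of $U_m$. Let $u$ be a valuation centered in $Y^\circ$, and let $u'=u|_{\CC(V)}$. The map $Y^\circ\to V\setminus D_V$ is smooth, so
$$
S_V(u')\le\delta_V^{-1}A_{V,D_V}(u')\le\delta_V^{-1}A_Y(u).
$$
Recall that $\delta_V>0$ by Lemma \ref{lem:up}. Lemma \ref{lem:gr} (ii) now shows that the hypothesis of Lemma \ref{lem:inv} holds with $c=\delta_V^{-1}+C\ep+o(1)$. Letting $m\to\infty$ in its conclusion gives \eqref{eq:II}.

By Lemma \ref{lem:gr} (i), $(1+C\ep)\mu_F-\mu_X$ is a positive measure of mass $C\ep$. Its support lies in that of $\mu_F$, hence in an interval $[0,C_r\ep]$. Integrating the coordinate function gives \eqref{eq:III}.

Finally, apply the above to a compact neighborhood of $\mathcal B$. For fixed $v$, all terms are continuous in $(\ep,b)$, so the inequalities extend to real parameters.
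\end{proof}

\begin{remark}\label{rem:point}
Suppose that $Z$ is a point. Then Lemma \ref{lem:coeff} says directly that $u(\sigma)\le CkA_Y(u)$ for every nonzero $\sigma\in U_m$, and \eqref{eq:count} is not needed. By Lemma \ref{lem:degree} we can take $k\le C_1m\sum\be_j$. The proof of \eqref{eq:II} then gives
$$
S_\be(v)\le S_\be(r)+C_2\Big(\sum\be_j\Big)A_{X,D}(v)
$$
on all of $\Amp(X,D)$, with $C_1$ and $C_2$ depending only on $(X,D)$.
\end{remark}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:vertical}, we may assume that all strata are horizontal. The lower bounds in \eqref{eq:I} and \eqref{eq:III}, applied to one valuation at a time, give
\begin{equation}\label{eq:limsup}
\limsup_{\ep\to0^+}\delta(\ep b)\le\min\{\db,\df(b)\}.
\end{equation}

For the other direction, let $v$ be any valuation, with retraction $r$. Put $x=A_{X,D}(v)$ and $y=\ep\,r(b\cdot D)$. Then $A_\be(v)=x+y$, and $\ep A_X(v)\le\ep x+Cy$. Let $\lambda=\min\{1,\db\}$, which is positive by Lemma \ref{lem:up}. Combining \eqref{eq:II}, \eqref{eq:III} and Lemma \ref{lem:down},
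\begin{equation}\label{eq:first}
S_\be(v)\le\big(\lambda^{-1}+C\ep\big)x+(1+C\ep)\,\df(b)^{-1}y.
\end{equation}
Hence $\liminf\delta(\ep b)\ge\min\{1,\db,\df(b)\}$. Together with \eqref{eq:limsup}, this proves the limit formula.

Now suppose that $\db>1$ and $\df(b)>1$. In \eqref{eq:first} the coefficient of $y$ stays below $1$, but that of $x$ only tends to $1$. On the other hand, \eqref{eq:I} gives
\begin{equation}\label{eq:second}
S_\be(v)\le\big(\db^{-1}+C\ep\big)x+Cy.
\end{equation}
Add $1-\theta$ times \eqref{eq:first} to $\theta$ times \eqref{eq:second}. As $\ep\to0$, the coefficients of $x$ and $y$ tend to
$$
1-\theta\big(1-\db^{-1}\big)\qquad\text{and}\qquad(1-\theta)\,\df(b)^{-1}+C\theta.
$$
Both are less than $1$ for a small fixed $\theta>0$. Thus $\liminf\delta(\ep b)>1$. The converse follows from \eqref{eq:limsup}, and the statements on metrics follow from Theorem \ref{thm:YTD} (i). \qed

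\subsection{Proof of Theorem \ref{thm:strata}}

The first assertion follows from Lemma \ref{lem:vertical} and Theorem \ref{thm:YTD} (i). Part (i) follows from Lemmas \ref{lem:up} and \ref{lem:down}.

Suppose that $\dm>1$. By Lemma \ref{lem:up}, \eqref{eq:Asplit} and \eqref{eq:II}, there is a $c>0$ such that, for all small $\ep$ and all $v$,
\begin{equation}\label{eq:gap}
A_\be(v)-S_\be(v)\ge A_\be(r)-S_\be(r)+c\,A_{X,D}(v).
\end{equation}
If $D\sim-K_X$, this holds for all small $\be\in\Amp(X,D)$ by Remark \ref{rem:point}.

If the triple is stable along the strata, the right-hand side of \eqref{eq:gap} is nonnegative. It vanishes only if $v=r$ and $r$ is induced by a one-parameter subgroup. So a KEE metric exists by Theorem \ref{thm:YTD} (ii). The converse is contained in the same theorem. \qed

\subsection{Proof of Theorem \ref{thm:surfaces}}

By Theorem \ref{thm:strata}, we may assume that all strata are horizontal, as they are in (a)--(c). In particular $\dim Z\le1$. If $Z$ is a point, then $D\sim-K_X$ because $\mathrm{Pic}(X)$ is torsion-free, and Theorem \ref{thm:strata} (ii) gives (a).

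Otherwise $Z\cong\PP^1$. A general fiber $\Phi$ is a rational curve with $D.\Phi=2$. A node of $D$ would be a vertical stratum, so $D$ is smooth. Every component $\Gamma$ of a fiber satisfies $(\be\cdot D).\Gamma=L_\be.\Gamma>0$, and hence $-K_X.\Gamma=D.\Gamma>0$. So $\eta$ is a conic bundle, and each singular fiber consists of two $-1$-curves, each meeting $D$ once. If $D$ is irreducible, the answer is (b), by the results collected in \cite[\S1]{Fu20}.

It remains to treat two disjoint sections. Write the singular fibers as $\Gamma_j+\Gamma_j'$, with $\Gamma_j$ meeting $D_1$. Contracting the $\Gamma_j$ gives a Hirzebruch surface with two disjoint sections. Hence $D_1^2+D_2^2=-q$, and $\CC^\star$ acts along the fibers of $\eta$, fixing $D$ pointwise. Adjunction gives $L_0\sim2\Phi$. There is a rational function $w$ of weight one with
$$
\dv(w)=D_1-D_2+\sum\Gamma_j+(D_2^2)\,\Phi.
$$

The weight spaces of $H^0(X,mL_\be)$ consist of the functions $\varphi w^{ms}$, where $s\in[-\be_1,\be_2]$ and $\varphi$ runs through a complete linear system on $\PP^1$ of degree $mg(s)$. Here
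$$
g(s)=2+D_1^2\,s_-+D_2^2\,s_+,\qquad s_\pm=\max\{\pm s,0\}.
$$
On such a weight space the order along $D_1$ is $m(\be_1+s)$, and that along $D_2$ is $m(\be_2-s)$. The mean order is $mg(s)/2$ along a smooth fiber, and $m(g(s)/2+s_+)$ along $\Gamma_j$.

Put $\Omega=\int g\,ds$. The values of $A_\be-S_\be$ on $D_1$ and $D_2$ are $\mp\Omega^{-1}\int sg\,ds$. So a KEE metric can exist only if
$$
\int s_-g\,ds=\int s_+g\,ds=:\kappa,
$$
which is the equation in (c). Assume that it holds. Then $\kappa>0$ and $\int g^2ds=2\Omega-q\kappa$, so
\begin{equation}\label{eq:fibers}
(A_\be-S_\be)(\ord_\Phi)=\frac{q\kappa}{2\Omega},\qquad
(A_\be-S_\be)(\ord_{\Gamma_j})=\frac{(q-2)\kappa}{2\Omega}.
\end{equation}

An invariant valuation $v$ is determined by $v|_K$ and $v(w)$. The Futaki invariant of the action vanishes, so $(A_\be-S_\be)(v)$ does not depend on $v(w)$, by the twisting formula of \cite[\S3]{Li22}. If $v|_K$ is trivial, then $v$ is induced by the action. Otherwise $(A_\be-S_\be)(v)$ is a positive multiple of one of the numbers \eqref{eq:fibers}. By Theorem \ref{thm:YTD} (ii), a KEE metric exists if $q\ge3$, and none exists if $q=1$.

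If $q=0$ or $q=2$, the pair is toric. Then $A_\be-S_\be$ vanishes on $D_1$, and by \eqref{eq:fibers} also on a toric divisor contained in a fiber. So the Futaki character of the two-dimensional torus is zero, and a KEE metric exists by \cite{BB,GP}. \qed

\section{Further examples}\label{sec:examples}

When the components of $D$ are proportional on the fibers, $\df$ has a closed form.

\begin{proposition}\label{prop:prop}
Suppose that $D_i|_F\sim d_iQ$ for an ample divisor $Q$ on $F$ and integers $d_i>0$, and that $F\cap D_1\cap\dots\cap D_\ell$ is nonempty and irreducible over $K$. Then, for a monomial valuation with weights $a_i$,
$$
S_{F,b}(r)=\frac{\sum_jd_jb_j}{f+1}\sum_{i\in I}\frac{a_i}{d_i}.
$$
Consequently,
$$
\df(b)=(f+1)\frac{\min_id_ib_i}{\sum_jd_jb_j}.
$$
\end{proposition}

\begin{proof}
The variety $F$ is Fano, so $R=\bigoplus_mH^0(F,mQ)$ is Cohen--Macaulay by Kodaira vanishing. The equations $s_i$ of the $D_i$, $i\in I$, form a regular sequence. The intersection of these $D_i$ is smooth. It is also irreducible, by ampleness if its dimension is positive and by hypothesis otherwise. So $R/(s_i:i\in I)$ is a domain.

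Lift a homogeneous basis of this quotient to elements $e_j\in R$. The products $e_js^\alpha$ form a basis of $R$ adapted to $r$, and $r(e_js^\alpha)=\langle a,\alpha\rangle$. The same basis is adapted to each $\ord_{D_i}$. Thus $S_Q(r)=\sum a_iS_Q(\ord_{D_i})$, and
$$
S_Q(\ord_{D_i})=\int_0^{1/d_i}(1-d_it)^fdt=\frac1{(f+1)d_i}.
$$
It remains to note that $L_b|_F\sim_\RR(\sum d_jb_j)Q$.
\end{proof}

\subsection{Troyanov-type inequalities}

\begin{corollary}
Let $X$ be Fano, and let $D\sim-K_X$ have $\ell<n$ components $D_i\sim d_iQ$, with $Q$ ample. For all sufficiently small rational $\be$, the triple $(X,D,\be)$ admits a KEE metric if and only if
$$
(n+1)\,d_i\be_i>\sum_jd_j\be_j\qquad\text{for every }i.
$$
\end{corollary}

\begin{proof}
By Proposition \ref{prop:prop} and Theorem \ref{thm:strata} (ii), the strict inequalities are sufficient and the weak ones are necessary.

Suppose that a KEE metric exists and that equality holds for some $i$. Then $\ord_{D_i}$ is induced by a one-parameter subgroup. The inverse subgroup induces a valuation $v$ with $A_\be(v)=S_\be(v)$, whose center is a fixed component disjoint from $D_i$. By \eqref{eq:gap}, $v$ is monomial, so this center is a stratum. But every stratum contains $D_1\cap\dots\cap D_\ell\neq\emptyset$, a contradiction.
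\end{proof}

\subsection{A fibered example}

\begin{example}\label{ex:P2P2}
Let $X=\PP^2\times\PP^2$, and let $D_1$ and $D_2$ be general divisors of bidegrees $(2,2)$ and $(0,1)$. Then $L_\be$ is ample for all positive $\be$, and $\eta$ is the first projection. All strata are horizontal. The minimal one, $D_1\cap D_2$, is a del Pezzo surface of degree $2$. So $\db\ge\dm>1$ by Lemma \ref{lem:up} and \cite{PW}.

On the generic fiber, $D$ consists of a conic and a line meeting in a pair of conjugate points. Proposition \ref{prop:prop} gives
$$
\df(b)=\frac{3\min\{2b_1,b_2\}}{2b_1+b_2}.
$$
By Theorem \ref{thm:main}, for small $\ep$ the triple $(X,D,\ep b)$ admits a KEE metric if $1<b_2/b_1<4$. It admits none if $b_2/b_1<1$ or $b_2/b_1>4$. So for reducible edges, stability of the base does not suffice.
\end{example}

\appendix

\section{Coefficients of sections}\label{app}

Let $\pi\colon Y\to T$ be a morphism with connected fibers from a projective manifold onto a normal projective variety. Let $H$ be an ample $\QQ$-divisor on $T$, and let $M$ be very ample on $Y$. In this appendix $K=\CC(T)$ and $f=\dim Y-\dim T$, and constants depend only on these data.

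A section of $m\pi^\star H+kM$ can be viewed as a polynomial of degree about $k$ along the fibers, with coefficients on $T$. We show that if it vanishes to high order, then so do all its coefficients. The loss does not depend on $m$, and no flatness is needed.

\begin{lemma}\label{lem:coeff}
There is a constant $C$ with the following property. For all $k\ge1$ and all sufficiently divisible $m$, there are an integer $m'\in[m,m+Ck]$ and linear maps
$$
c_j\colon H^0(Y,m\pi^\star H+kM)\to H^0(T,m'H)
$$
that extend to $K$-linear functionals, with no common kernel, on the sections over the generic fiber, and that satisfy
$$
v(\pi^\star c_j(s))\ge v(s)-CkA_Y(v)
$$
for every section $s$ and every divisorial valuation $v$ on $Y$.
\end{lemma}

\begin{proof}
We use two elementary facts. First, a fixed nonzero rational function $h$ satisfies $|v(h)|\le C_hA_Y(v)$, because log canonical thresholds are positive. Second, if a vector field $\partial$ is regular at the center of $v=\ord_E$, then
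$$
v(\partial g)\ge v(g)-A_Y(v)
$$
for every rational function $g$. Indeed, let $\omega$ be a local volume form. Then $(\partial g/g)\,\omega=(dg/g)\wedge\iota_\partial\omega$ has at most a simple pole along $E$, while $\omega$ vanishes there to order $A_Y(v)-1$. Together, these facts show that a fixed differential operator with rational coefficients lowers $v$ by at most $CA_Y(v)$.

\smallskip
\emph{Step 1.} Let $v'$ be any real valuation on $Y$ with $v'|_K=v|_K$. We claim that
\begin{equation}\label{eq:compare}
v'(s)\ge v(s)-CkA_Y(v).
\end{equation}
Let $\mathcal J$ be the multiplier ideal of $\frac1k\dv(s)$. By its definition and by subadditivity \cite[Theorem 9.5.20]{La},
$$
v(\mathcal J)\ge\tfrac1kv(s)-A_Y(v),\qquad v'(s)\ge k\,v'(\mathcal J).
$$

Put $P=K_Y+(\dim Y+2)M+l\pi^\star H$. Here $l$ is fixed so large that $H^0(Y,P)$ contains a $K$-basis $e_1,\dots,e_\rho$ of the sections of $P$ over the generic fiber. The divisor $\frac1k\dv(s)$ is numerically equivalent to $M$ over $T$. By relative Nadel vanishing and Castelnuovo--Mumford regularity \cite[\S1.8, \S9.4]{La}, the sheaf $\mathcal O_Y(P)\otimes\mathcal J$ is generated over $T$. So it has a section $\sigma$, defined over a neighborhood of the common center of $v$ and $v'$ on $T$, with $v'(\sigma)=v'(\mathcal J)$. Also $v(\sigma)\ge v(\mathcal J)$.

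Write $\sigma=\sum g_ie_i$ with $g_i\in K$. Since $K$ is algebraically closed in $\CC(Y)$, it is the field of constants of the vector fields tangent to the fibers. The functions $e_i/e_1$ are independent over $K$, so one of their generalized Wronskians with respect to these vector fields is nonzero. By Cramer's rule, each $g_i$ is obtained from $\sigma/e_1$ by a fixed differential operator. Hence $v(g_i)\ge v(\sigma)-CA_Y(v)$. As $v'(g_i)=v(g_i)$ and $v'(e_i)\ge0$, we get
$$
v'(\mathcal J)=v'(\sigma)\ge v(\mathcal J)-CA_Y(v).
$$
This proves \eqref{eq:compare}.

\smallskip
\emph{Step 2.} Choose general sections $t_0,\dots,t_f$ of $M$. They define a dominant, generically finite map $Y\dashrightarrow T\times\PP^f$. Their base scheme does not dominate $T$, so its ideal contains $\pi^\star h$ for some nonzero $h\in H^0(T,l'H)$. Choose sections $w_i$ of a fixed multiple $k_0M$ such that the $w_i/t_0^{k_0}$ span $\CC(Y)$ over $\CC(T\times\PP^f)$. Put $m'=m+l'(k+k_0)$, and take traces:
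$$
\tau_i(s):=\operatorname{Tr}\big(h^{k+k_0}w_is\big).
$$
This is a rational section of $m'H\boxtimes\mathcal O(k+k_0)$.

Let $\nu$ be a valuation on $T\times\PP^f$. Each of its extensions $v'$ to $Y$ satisfies $v'(\pi^\star h)\ge\min_jv'(t_j)$. Therefore
\begin{equation}\label{eq:trace}
\nu(\tau_i(s))\ge\min_{v'}v'(s)\ge0.
\end{equation}
Since $T\times\PP^f$ is normal, $\tau_i(s)$ is regular. So it is a form on $\PP^f$ with coefficients in $H^0(T,m'H)$. Let the $c_j(s)$ be the coefficients of all the $\tau_i(s)$. They are $K$-linear in $s$, and have no common kernel because the trace form is nondegenerate.

Finally, take for $\nu$ the Gauss extension of $v|_K$, whose value on a form is the least value of $v$ on its coefficients. Every extension $v'$ of $\nu$ agrees with $v$ on $K$. So \eqref{eq:trace} and \eqref{eq:compare} give the required inequality.
\end{proof}

\begin{corollary}\label{cor:count}
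Let $U\subset H^0(Y,m\pi^\star H+kM)$ be a subspace whose $K$-span has dimension $\rho$. Then $\dim U\le\rho\,h^0(T,m'H)$. Moreover, for every basis $s_1,\dots,s_N$ of $U$ and every divisorial valuation $v$ on $Y$,
$$
\sum_iv(s_i)\le\rho\,m'\,h^0(T,m'H)\,S_{H,m'}(v|_K)+CkNA_Y(v).
$$
\end{corollary}

\begin{proof}
Some $\rho$ of the $c_j$ are jointly injective on the $K$-span of $U$. They embed $U$ in $H^0(T,m'H)^{\oplus\rho}$, which gives the first inequality. Filter this direct sum by the least value of $v$ on the components. The sum of the values on any linearly independent set is at most the sum on an adapted basis, which is $\rho\,m'h^0(T,m'H)S_{H,m'}(v|_K)$. Now apply Lemma \ref{lem:coeff} to each $s_i$.
\end{proof}

\end{document}
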